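\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\title[A short proof of rigidity for symplectic billiards]{A short proof of Bialy--Mironov type rigidity for symplectic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Baracco, Bernardi and Nardi: a centrally symmetric $C^2$ strongly convex table is an ellipse if its symplectic billiard map has an invariant curve of $4$-periodic orbits and the phase-space is foliated by invariant curves on one side of it. We compare the action of each orbit with that of its translate in the parametrization of Sas. The average difference is computed from a $2\times2$ determinant, and its sign forces the table to be an ellipse. Neither Jacobi fields nor the isoperimetric inequality are needed.
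\end{abstract}

\maketitle

\section{Introduction}

In the symplectic billiard of Albers and Tabachnikov \cite{AT}, points $x,y,z$ on the boundary of a convex table $D$ are consecutive when the chord $xz$ is parallel to the tangent at $y$. This rule defines an area-preserving twist map $T$ of an annulus $\cP$, and it is affinely invariant. If $D$ is an ellipse, then $\cP$ is foliated by invariant curves. Throughout the paper, an \emph{invariant curve} is a continuous, simple, closed, not null-homotopic curve in $\cP$ which $T$ maps onto itself.

The study of such foliations by integral methods goes back to Bialy \cite{Bi}. Adapting an argument of E.~Hopf, he showed that a Birkhoff billiard whose whole phase-space is foliated must be circular. Bialy and Mironov \cite{BM} later characterized ellipses among centrally symmetric Birkhoff tables, assuming a foliation only between the boundary and a curve of $4$-periodic orbits. For symplectic billiards, the analogue of the first result is due to Baracco and Bernardi \cite{BB}, and that of the second to Baracco, Bernardi and Nardi \cite{BBN}. See \cite{BMs} for a survey. Our purpose is to give a simpler proof of the latter theorem.

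\begin{theorem}[{\cite[Theorem 1.1]{BBN}}]\label{main}
Let $D$ be a centrally symmetric convex domain whose boundary is $C^2$ with positive curvature. Suppose that $T$ has an invariant curve $\delta$ of rotation number $1/4$, all of whose points are $4$-periodic. If at least one of the two components of $\cP\setminus\delta$ is foliated by invariant curves, then $\partial D$ is an ellipse.
\end{theorem}

The proof in \cite{BBN}, which is the only earlier one we know of, starts from Bialy's inequality for the second derivatives of the generating function, obtained from a positive Jacobi field. After three integral lemmas, it reaches the inequality studied in \cite{BB}. It then needs an affine image of $D$ whose support function has no second harmonics, which \cite[Proposition 5.1]{BB} provides by asymptotic estimates and a topological argument. It concludes with the equality case of the isoperimetric inequality.

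We proceed differently. An explicit linear map brings the boundary to the form
\[
\gamma(t)=(\cos t,\ \sin t+g(t)),
\]
where $g$ has no first harmonics. An orbit $(t_n)$ on an invariant curve has at least the action of its translate $(t_n+h)$, up to a bounded error. On the other hand, the gain in action under this translation, integrated over either side of $\delta$, is exactly
\[
\frac{\pi}{2}\,\sin h\int_0^{2\pi}g(t+h)\,g'(t)\,dt .
\]
The last integral is therefore nonpositive for $0<h<\pi$. Integrating it in $h$ gives $2\int g^2$, so $g=0$. Apart from the basic properties of $T$, we only quote Birkhoff's theorem that invariant curves are graphs, on which the earlier proof relies as well.

Several ingredients are borrowed. The parametrization with abscissa $\cos t$, and the use of translations in it, come from Sas's theorem on inscribed polygons of maximal area \cite{Sas}. That theorem was recently revisited for Mather's $\beta$-function of symplectic billiards by Baranzini, Bialy and Sorrentino \cite{BBS}. The maximizing property of orbits on invariant graphs is classical \cite{MMS,MF}, and integration against the invariant area is the idea of Hopf and Bialy. Indeed, Proposition \ref{ineq} is a finite-difference version of Bialy's inequality. The curve $\delta$ plays the same role as in \cite[Proposition 3.1 and Lemma 4.1]{BBN}; see also \cite[Section 2.4.2]{AT}. We prove what we use of each of these. What appears to be new is that, in Sas's parameter, the integrated inequality gives the ellipse directly.

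Section \ref{DS} fixes the notation. Section \ref{curve} contains the symmetry coming from $\delta$ and the integral inequality. In Section \ref{TEC} we construct the parametrization and compute the integral, and in Section \ref{end} we prove Theorem \ref{main}.

\section{The dynamical system}\label{DS}

Let $D$ be centrally symmetric about the origin, with $C^2$ boundary of positive curvature, and write $\omega(u,v):=\det(u,v)$. Let $\gamma:\R/2\pi\Z\to\partial D$ be any regular counter-clockwise $C^1$ parametrization such that
\begin{equation}\label{anti}
\gamma(t+\pi)=-\gamma(t).
\end{equation}
Two distinct points of $\partial D$ have parallel tangents exactly when they are opposite. The phase-space $\cP$ is the quotient of the strip
\[
S:=\{(t,s)\in\R^2:\ t<s<t+\pi\}
\]
by the translation $(t,s)\mapsto(t+2\pi,s+2\pi)$. The billiard map is $T(t,s)=(s,r)$, where $r\in(s,s+\pi)$ is determined by $\omega(\gamma'(s),\gamma(r)-\gamma(t))=0$. Set
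\[
L(t,s):=\omega(\gamma(t),\gamma(s))
\]
and denote partial derivatives by subscripts. We use the following standard facts; for the first three see \cite[Section 2.1]{AT}.

\begin{itemize}
\item[1.] The billiard rule reads $L_2(t,s)+L_1(s,r)=0$, and the twist condition
\[
L_{12}(t,s)=\omega(\gamma'(t),\gamma'(s))>0
\]
holds on $S$.
\item[2.] $T$ is a $C^1$ diffeomorphism of $\cP$ preserving the finite measure $d\Omega:=L_{12}\,dt\,ds$.
\item[3.] An orientation-preserving linear map of the plane conjugates the billiard map of $D$ to that of its image.
\item[4.] (Birkhoff's theorem, see \cite[Chapter I]{He} or \cite{MF}.) For a $C^1$ area-preserving twist map of the annulus, every simple closed invariant curve which is not null-homotopic is a Lipschitz graph over the base circle.
\end{itemize}

These facts are usually stated for a $C^2$ parametrization, but a $C^1$ change of parameter does not affect them.

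By fact 4, every invariant curve lifts to a graph $\{s=\varphi(t)\}\subset S$, with $\varphi$ Lipschitz and $\varphi(t+2\pi)=\varphi(t)+2\pi$. Invariance means that $T(t,\varphi(t))=(\varphi(t),\varphi^2(t))$. Since $T$ is injective, so is $\varphi$, which is therefore an increasing homeomorphism of $\R$. By fact 1,
\begin{equation}\label{EL}
L_2(\varphi^{-1}(t),t)+L_1(t,\varphi(t))=0\qquad\text{for all }t\in\R.
\end{equation}

\section{The curve of $4$-periodic orbits and an integral inequality}\label{curve}

For $h\in\R$, the change in $L$ under translation by $h$ is the bounded continuous function on $\cP$
\[
F_h(t,s):=L(t+h,s+h)-L(t,s).
\]
Let $\delta=\{s=\Phi(t)\}$ be as in Theorem \ref{main}, so that $\Phi^4(t)=t+2\pi$. The components of $\cP\setminus\delta$ are
\[
\cP^-:=\{t<s<\Phi(t)\}\qquad\text{and}\qquad\cP^+:=\{\Phi(t)<s<t+\pi\}.
\]
We need $\delta$ only in order to replace these regions by a square.

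\begin{proposition}\label{half}
For every $h\in\R$,
\[
\iint_{\cP^-}F_h\,d\Omega=\iint_{\cP^+}F_h\,d\Omega=\frac14\iint_{[0,2\pi]^2}F_h\,L_{12}\,dt\,ds .
\]
\end{proposition}

\begin{proof}
Let $t_n=\Phi^n(t_0)$. Since $\gamma(t_4)=\gamma(t_0)$, the tangents at $\gamma(t_1)$ and $\gamma(t_3)$ are both parallel to the nonzero vector $\gamma(t_2)-\gamma(t_0)$. As $0<t_3-t_1<2\pi$, we get $t_3=t_1+\pi$. The point $t_1$ is arbitrary, so $\Phi^2(t)=t+\pi$ for all $t$.

The bijection $\sigma(t,s):=(s,t+\pi)$ of $\cP$ preserves $dt\,ds$. It maps $\cP^-$ onto $\cP^+$, because $s<\Phi(t)$ is equivalent to $\Phi(s)<t+\pi$. Each of $F_h$ and $L_{12}$ changes sign when $t$ and $s$ are exchanged and, by \eqref{anti}, when $\pi$ is added to one variable. Their product is thus $\sigma$-invariant, which gives the first equality. It is also $\pi$-periodic in $s$, so its integral over $\cP$ is half of its integral over $[0,2\pi]^2$. This gives the second equality.
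\end{proof}

The foliation enters only through the next inequality.

\begin{proposition}\label{ineq}
If a measurable set $R\subset\cP$ is a union of invariant curves, then
\[
\iint_R F_h\,d\Omega\le0\qquad\text{for every }h>0 .
\]
\end{proposition}

\begin{proof}
Let $\{s=\varphi(t)\}$ be an invariant curve. Take a primitive $U$ of the function $t\mapsto-L_1(t,\varphi(t))$, and set
\[
H(t,s):=L(t,s)+U(t)-U(s).
\]
This is a $C^1$ function and, by \eqref{EL},
\[
H_1(t,s)=L_1(t,s)-L_1(t,\varphi(t)),\qquad H_2(t,s)=L_2(t,s)-L_2(\varphi^{-1}(s),s).
\]
Both derivatives vanish on the Lipschitz graph of $\varphi$, so $H$ equals a constant $c$ there. By the twist condition, $H_1$ has the sign of $s-\varphi(t)$ on $S$. Hence, for fixed $s$, the maximum of $H(\cdot,s)$ on $(s-\pi,s)$ is attained at $\varphi^{-1}(s)$. Therefore $H\le c$ on $S$.

Now let $t_n=\varphi^n(t_0)$. The point $(t_n+h,t_{n+1}+h)$ lies in $S$, so $H(t_n+h,t_{n+1}+h)\le c=H(t_n,t_{n+1})$. In other words,
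\[
F_h(t_n,t_{n+1})\le\big[U(t_{n+1}+h)-U(t_{n+1})\big]-\big[U(t_n+h)-U(t_n)\big].
\]
The right-hand side telescopes. Moreover $|U'|\le K:=\max|L_1|$, a constant independent of the curve. Consequently, for every $N\ge1$,
\[
\sum_{n=0}^{N-1}F_h\circ T^n\le2Kh\qquad\text{on }R .
\]
Since $T$ preserves $R$ and $\Omega$, integration gives $N\iint_RF_h\,d\Omega\le2Kh\,\Omega(R)$. Divide by $N$ and let $N\to\infty$.
\end{proof}

\section{Two technical lemmas}\label{TEC}

We now choose the parametrization, following Sas \cite{Sas}.

\begin{lemma}\label{param}
After an orientation-preserving linear transformation, $\partial D$ has a regular counter-clockwise $C^1$ parametrization $\gamma(t)=(\cos t,\ \sin t+g(t))$ with
\begin{equation}\label{g}
g(t+\pi)=-g(t),\qquad\int_0^{2\pi}g(t)\cos t\,dt=\int_0^{2\pi}g(t)\sin t\,dt=0 .
\end{equation}
\end{lemma}

\begin{proof}
Dilate $D$ so that $\partial D$ projects onto the segment $[-1,1]$ of the $x$-axis. For $t\in[0,\pi]$, let $\gamma(t)=(\cos t,y(t))$ be the point of the upper arc with abscissa $\cos t$, and extend $\gamma$ by \eqref{anti}. This parametrization is regular and $C^1$ for $t\notin\pi\Z$, and by symmetry it remains to check $t=0$.

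Near $\gamma(0)=(1,y_0)$ the boundary has an equation $x=1-2q(y)$, with $q\in C^2$ and $q(y_0)=q'(y_0)=0<q''(y_0)$. The function $w(y):=\operatorname{sgn}(y-y_0)\sqrt{q(y)}$ is a $C^1$ diffeomorphism near $y_0$, because $w'=q'/(2w)\to\sqrt{q''(y_0)/2}>0$ as $y\to y_0$. From $1-\cos t=2\sin^2(t/2)$ we get $y(t)=w^{-1}(\sin(t/2))$. So $y$ is $C^1$ near $0$, and $y'(0)>0$.

Let $a\cos t+b\sin t$ be the first harmonic of $y$. Then
\[
\pi b=\int_0^{2\pi}y(t)\sin t\,dt=-\oint_{\partial D}y\,dx=\operatorname{Area}(D)>0,
\]
and the map $(x,y)\mapsto(x,(y-ax)/b)$ brings $\gamma$ to the required form.
\end{proof}

\begin{lemma}\label{det}
Let $\gamma$ be as in Lemma \ref{param}, and set $k(h):=\int_0^{2\pi}g(t+h)\,g'(t)\,dt$. Then
\[
\iint_{[0,2\pi]^2}F_h\,L_{12}\,dt\,ds=2\pi\,k(h)\sin h .
\]
\end{lemma}

\begin{proof}
Write $\gamma=(\gamma_1,\gamma_2)$, and let $M(h)$ be the matrix with entries $M_{ij}=\int_0^{2\pi}\gamma_i(t+h)\,\gamma_j'(t)\,dt$. Multiplying out the two determinants in the integrand, we find
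\[
\iint_{[0,2\pi]^2}\omega\big(\gamma(t+h),\gamma(s+h)\big)\,\omega\big(\gamma'(t),\gamma'(s)\big)\,dt\,ds=2M_{11}M_{22}-2M_{12}M_{21}=2\det M(h).
\]
By \eqref{g}, the functions $g(\cdot+h)$ and $g'$ are orthogonal to $\cos$ and $\sin$. Hence
\[
M(h)=\begin{pmatrix}\pi\sin h&\pi\cos h\\-\pi\cos h&\pi\sin h+k(h)\end{pmatrix},\qquad\det M(h)=\pi^2+\pi\,k(h)\sin h .
\]
The integral in the statement is $2\det M(h)-2\det M(0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

The hypotheses and the conclusion are invariant under orientation-preserving linear maps, so we may take $\gamma$ as in Lemma \ref{param}. Let $R$ be a foliated region among $\cP^-$ and $\cP^+$. By Proposition \ref{half}, Lemma \ref{det} and Proposition \ref{ineq},
\[
\frac{\pi}{2}\,k(h)\sin h=\iint_RF_h\,d\Omega\le0\qquad\text{for all }h>0 .
\]
Thus $k\le0$ on $(0,\pi)$. Integration by parts gives $k(h)=-\int_0^{2\pi}g'(t+h)\,g(t)\,dt$. Since $g(t+\pi)=-g(t)$, it follows that
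\[
0\ge\int_0^\pi k(h)\,dh=\int_0^{2\pi}\big(g(t)-g(t+\pi)\big)\,g(t)\,dt=2\int_0^{2\pi}g(t)^2\,dt .
\]
So $g\equiv0$ and $\gamma$ is the unit circle. The original boundary is a linear image of it, that is, an ellipse. \hfill$\Box$

\end{document}
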